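\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\e{\varepsilon}
\def\p{\partial}
\def\na{\nabla}
\def\ka{\kappa}
\def\la{\lambda}
\def\de{\delta}
\def\Om{\Omega}
\def\Ga{\Gamma}
\def\vp{\varphi}
\def\R{\mathbb R}
\def\N{\mathcal N}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\bu{{\bf u}}
\def\dv{\operatorname{div}}
\def\ol{\overline}
\def\ul{\underline}

\begin{document}

\title{A sharp swirl threshold for 3-D axisymmetric subsonic Euler and Euler--Poisson flows in ducts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

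\begin{abstract}
We study steady axisymmetric subsonic flows of the Euler and Euler--Poisson systems in infinitely long ducts, when the incoming flow is a columnar vortex whose swirl is not small. For every incoming profile we identify a swirl ratio $\ka_*$, given by a one-dimensional variational formula and independent of the duct. Below $\ka_*$, a flow exists at small Mach number in every duct and for every doping profile. Above $\ka_*$, existence fails in ducts that do not depend on the Mach number; for the Euler--Poisson system one degenerate case is left open. For vortices of Lamb--Oseen type in a wide diffuser, we prove that the flow has a stagnant core below $\ka_*$ and ceases to exist beyond $\ka_*$, before Benjamin's critical swirl is reached. For the Euler system we also obtain an obstruction to existence at every subsonic Mach number.
\end{abstract}

\section{Introduction and main results}

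In dimensionless form, the steady isentropic Euler--Poisson system reads
\begin{equation}\label{EP}
\begin{cases}
\dv(\rho\bu)=0,\\
\dv(\rho\bu\otimes\bu)+\e^{-2}\na p(\rho)=\rho\na\Phi,\\
\e^2\Delta\Phi=\la(\rho-b({\rm x})).
\end{cases}
\end{equation}
Here $\rho$ is the density, $\bu$ the velocity, $p(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$ the pressure, $\e^2\Phi$ the electric potential, and $b>0$ the doping profile. The constant $\e>0$ is a reference Mach number, and $\la\ge0$ is the inverse square of the Debye length. When $\la=0$ we set $\Phi\equiv0$, so that \eqref{EP} is the Euler system. The enthalpy, the local Mach number and the pseudo-Bernoulli function are
\[
h(\rho)=\frac{\rho^{\gamma-1}-1}{\gamma-1},\qquad M=\frac{\e|\bu|}{\rho^{(\gamma-1)/2}},\qquad \mathcal K=\frac{|\bu|^2}2+\frac{h(\rho)}{\e^2}-\Phi .
\]

Bae and Weng \cite{BW} constructed axisymmetric subsonic Euler--Poisson flows with small swirl near one-dimensional solutions in a finite cylinder, and pointed to the question of whether vorticity stabilizes or destabilizes such flows. See \cite{BDX,Weng} for related perturbative results and \cite{BDX26} for global uniqueness of irrotational flows. For the Euler system, the problem of subsonic flow in an infinitely long nozzle goes back to Bers \cite{Bers}. Rotational flows were obtained in \cite{XX,CHWX} in the plane, and in \cite{DD} in the axisymmetric case without swirl; see also \cite{WWW} for flows past a body. Swirl was included in \cite{DWX,DW} under conditions on the incoming flow that rule out stagnation. Contact discontinuities and shocks with swirl in cylinders are treated in \cite{BY,FGXZ}.

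Strong swirl produces vortex breakdown: the flow decelerates and a stagnant region forms on the axis. Two critical values of the swirl have been proposed for this phenomenon. One is Benjamin's value $\ka_B$ \cite{Ben}, at which standing linear waves appear. The other comes from comparing the flow force of different columnar states, as was done by Keller, Egli and Exley \cite{KEE}. Wang and Rusak \cite{WR} developed the second point of view into a variational theory, with stagnation zones, for incompressible flow in a straight pipe of finite length. It was extended to compressible flow in \cite{RCBW}, and to finite diverging or contracting pipes in \cite{RZLW}. Stagnation zones of planar incompressible flows in infinite nozzles were analyzed as an obstacle problem in \cite{LLSX}.

The purpose of this paper is to determine how much swirl the nozzle problem allows. We show that the answer is given by the flow force: up to borderline cases, a vortex passes through every duct at small Mach number exactly when it minimizes the flow force. The functional is that of \cite{Ben,KEE,WR}. To our knowledge, what is new is existence in arbitrary ducts in the whole range where the vortex is the minimizer, together with non-existence outside this range. The non-existence result applies to all admissible flows, and not only to minimizers or to flows near a given one.

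\medskip
We use cylindrical coordinates $(x,r,\theta)$, write $\bu=u_x{\bf e}_x+u_r{\bf e}_r+u_\theta{\bf e}_\theta$, and assume that all functions and components are independent of $\theta$. A \emph{duct} is a smooth axisymmetric domain $\N\subset\R^3$ with meridian section
\[
\Om=\{(x,r):\ R_1(x)<r<R_2(x)\},
\]
where $0\le R_1<R_2$ are continuous, $(R_1,R_2)=(0,1)$ for $x\le0$, and $R_1,R_2$ are constant for $x\ge x_*$. The part of the axis where $R_1=0$ lies in $\ol\N$, and $R_1>0$ describes a centre body. We put $\Sigma_0=\{r=R_1\}$, $\Sigma_1=\{r=R_2\}$ and $R_+=R_2(x_*)$. A duct is a \emph{nozzle} if $R_1\equiv0$, and a nozzle is a \emph{diffuser} if $R_2\ge1$. We assume that $b$ is bounded and measurable, that $\inf b>0$, and that $b=1$ for $x\le0$.

Fix profiles $U(r)>0$ and $W(r)\not\equiv0$ such that $U$ and $W/r$ are smooth functions of $r^2\in[0,1]$. For a swirl ratio $\ka\ge0$, the \emph{incoming flow} is
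\begin{equation}\label{up}
\rho=\rho_0(r),\qquad \bu=\frac{U(r)}{\rho_0(r)}{\bf e}_x+\ka W(r){\bf e}_\theta,\qquad \Phi=\Phi_0(r),
\end{equation}
where, with $\Pi(r)=\int_0^rW(s)^2s^{-1}ds$,
\[
h(\rho_0)=\e^2(\Phi_0+\ka^2\Pi),\qquad \e^2\Delta\Phi_0=\la(\rho_0-1),\qquad \Phi_0'(1)=0 .
\]
If $\la=0$, then $\Phi_0=0$. If $\la>0$ and $\e$ is small, the equation for $\Phi_0$ is monotone and has the constants $-\ka^2\Pi(1)$ and $0$ as barriers. So it has a unique solution between them, bounded in every $C^k$ uniformly in $\e$.

Set $\psi_0(r)=\int_0^rsU(s)\,ds$ and $m=\psi_0(1)$, and let $r_0$ be the inverse of $\psi_0$. Define smooth functions $\Ga$ and $K_\e$ on $[0,m]$ by
\[
\Ga(\psi_0(r))=rW(r),\qquad K_\e(\psi_0(r))=\frac{U^2}{2\rho_0^2}+\ka^2\Big(\frac{W^2}2+\Pi\Big),
\]
and define $K_0$ by putting $\rho_0=1$. Then $\Ga(0)=0$, and $K_\e=K_0+O(\e^2)$ in $C^2$. For $\e\ge0$ we write
\[
\beta_\e(r,z)=K_\e(z)-\frac{\ka^2\Ga(z)^2}{2r^2},\qquad f_\e=\p_z\beta_\e .
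\]

\begin{problem}[Main problem]\label{prob}
Find an axisymmetric weak solution of \eqref{EP} in $\N$ such that:
\begin{itemize}
\item $\rho,\rho^{-1},\bu,\Phi$ are bounded, and $\Phi\in C^1(\ol\N)$;
\item $\rho$ and $\bu$ are continuous in $\ol\N\setminus\{r=0\}$ and belong to $H^1_{loc}(\Om)$;
\item $\bu\cdot{\bf n}=\p_{\bf n}\Phi=0$ on $\p\N$, and $\sup M<1$;
\item $(\rho,\bu,\Phi)$ tends to \eqref{up} as $x\to-\infty$, locally uniformly in $r\in(0,1]$.
\end{itemize}
\end{problem}

A solution has a stream function $\psi$, with $\rho u_x=\psi_r/r$, $\rho u_r=-\psi_x/r$, $\psi=0$ on $\Sigma_0$ and $\psi=m$ on $\Sigma_1$.

\begin{definition}\label{adm}
A solution of Problem \ref{prob} is an \emph{admissible flow} if
\begin{itemize}
\item[(A1)] $0\le\psi\le m$, $\mathcal K=K_\e(\psi)$ and $ru_\theta=\ka\Ga(\psi)$;
\item[(A2)] at almost every point where $u_x=u_r=0$, either $f_\e(r,\psi)=0$, or $\psi=0$ and $f_\e>0$, or $\psi=m$ and $f_\e<0$.
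\end{itemize}
\end{definition}

Every $C^1$ solution with $u_x>0$ in $\Om$ is admissible, because its streamlines come from $x=-\infty$ and carry $\mathcal K$ and $ru_\theta$. The definition also allows reversed flow and stagnation zones. Where $\psi=0$ on an open set, the fluid is at rest.

Let $\A$ be the set of functions $\vp:[0,1]\to[0,m]$ with $\vp(0)=0$, $\vp(1)=m$ and $\int_0^1\vp'^2r^{-1}dr<\infty$. The \emph{flow force} at zero Mach number is
\[
P(\vp)=\int_0^1\Big(\frac{\vp'^2}{2r}+r\beta_0(r,\vp)\Big)dr .
\]
We shall see that $P(\vp)-P(\psi_0)=A(\vp)-\ka^2B(\vp)$, where
\[
A(\vp)=\frac12\int_0^1\Big(\frac{\vp'}r-U(r_0(\vp))\Big)^2r\,dr,\qquad
B(\vp)=\int_0^1\!\!\int_{\psi_0(r)}^{\vp(r)}\Ga\Ga'(z)\Big(\frac1{r^2}-\frac1{r_0(z)^2}\Big)dz\,r\,dr .
\]
The threshold $\ka_*\in(0,\infty)$ depends only on $U$ and $W$, and is defined by
\begin{equation}\label{kstar}
\frac1{\ka_*^2}=\sup_{\vp\in\A\setminus\{\psi_0\}}\frac{B(\vp)}{A(\vp)} .
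\end{equation}

\begin{theorem}[Existence]\label{T1}
Let $\la\ge0$ and $0\le\ka<\ka_*$. For every duct and every doping profile there are $\e_0,C>0$ such that, for $0<\e\le\e_0$, there exists an admissible flow with $|\bu|\le C$ and $M\le C\e$.
\end{theorem}

\begin{theorem}[Non-existence]\label{T2}
Let $\la\ge0$, $b\equiv1$, $\ka>\ka_*$ and $0<M_0<1$. If $\la>0$, assume that $P$ does not have both a minimizer $\ge\psi_0$ and a minimizer $\le\psi_0$; this holds, for instance, if the minimizer is unique. Then there are two ducts $\N_1,\N_2$ and $\e_0>0$ such that, for each $\e\le\e_0$, at least one of them carries no admissible flow with $M\le M_0$.
\end{theorem}

The ducts are fixed before $\e$ is made small, so the obstruction is not choking. For an important class of vortices, the threshold can be seen in a single diffuser. We call the incoming flow a \emph{concentrated vortex} if $U\equiv1$ and $g(z)=\Ga\Ga'(z)/z$ is positive and strictly decreasing on $[0,m]$. The Lamb--Oseen vortex $W=(1-e^{-r^2/a^2})/r$ is an example for every $a>0$. For $U\equiv1$, Benjamin's critical swirl is
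\begin{equation}\label{kB}
\ka_B^2=\inf_{\eta(0)=\eta(1)=0}\ \frac{\int_0^1\eta'^2r^{-1}dr}{\int_0^1g(\psi_0)\eta^2r^{-1}dr}.
\end{equation}

\begin{theorem}[Vortex breakdown]\label{T3}
Let $\la\ge0$, $b\equiv1$ and $0<M_0<1$, and consider a concentrated vortex. Then $\ka_*<\ka_B$. For each $\ka\in(0,\ka_B)$ there is $R_*$ such that, in every diffuser with $R_+\ge R_*$ and for all sufficiently small $\e$:
\begin{itemize}
\item[(a)] every admissible flow with $M\le M_0$ is at rest in $\{x\ge x_1,\ r\le R_+/2\}$ for some $x_1$;
\item[(b)] such a flow exists if $\ka<\ka_*$, and does not exist if $\ka>\ka_*$.
\end{itemize}
\end{theorem}

The last theorem requires no smallness of $\e$. Let $\la=0$. We call $\vp\in\A$ a \emph{subsonic profile} if the equation $\vp'^2/(2r^2\rho^2)+\e^{-2}h(\rho)=\beta_\e(r,\vp)$ has a solution $\rho(r)$ with $\rho,\rho^{-1}$ bounded and $\operatorname{ess\,sup}\,\e^2\vp'^2r^{-2}\rho^{-\gamma-1}<1$. Its flow force is
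\[
P_\e(\vp)=\int_0^1\Big(\frac{p(\rho)-p(1)}{\e^2}+\frac{\vp'^2}{\rho r^2}\Big)r\,dr .
\]

\begin{theorem}[Arbitrary Mach number]\label{T4}
Let $\la=0$, and let $\e>0$ and $\ka\ge0$ be arbitrary.
\begin{itemize}
\item[(a)] If a duct with $R_2\ge1$ and $R_1(x_*)\ge1$ carries an admissible flow, then
\begin{equation}\label{nec}
\inf\{P_\e(\vp):\vp\text{ subsonic}\}=\inf\{P_\e(\vp):\vp\text{ subsonic},\ \vp\ge\psi_0\}.
\end{equation}
\item[(b)] If $K_\e'>0$ on $[0,m]$, there is $R_*$ such that every admissible flow in a diffuser with $R_+\ge R_*$ is at rest in $\{x\ge x_*+R_+/4,\ |r-R_+/2|\le R_+/8\}$. If one such flow has $u_x\ge0$ for large $x$, then \eqref{nec} holds.
\end{itemize}
\end{theorem}

\begin{remark}\rm
For solid-body rotation ($U=1$, $W=r$) one has $g\equiv4$, so $B$ is quadratic. Then $\ka_*=\ka_B=j_{1,1}/2\approx1.916$, where $j_{1,1}$ is the first positive zero of the Bessel function $J_1$. Thus Theorem \ref{T1} includes flows whose swirl velocity is almost twice the axial velocity.
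\end{remark}

\begin{remark}\rm
Theorem \ref{T1} requires a small Mach number, depending on the duct, so it does not contain the result of \cite{BW}. We do not prove uniqueness, and we do not treat $\ka=\ka_*$. The non-existence statements concern admissible flows. They say nothing about vortex sheets, or about recirculating bubbles that violate (A1).
\end{remark}

The main difficulty is that the problem for $\psi$ is not convex and has no comparison principle. Moreover, its coefficients are singular on the axis, and for $\la>0$ it is a coupled system. For existence, we minimize an energy and use $\ka<\ka_*$ to force the correct upstream limit. For non-existence, we show that a state of lower flow force that is reached downstream must invade the whole upstream pipe. This is a form of the sliding method \cite{BN}, in the spirit of invasion results for bistable fronts \cite{BBC}. We carry it out in $L^1$, by Nash's inequality in $\R^5$. In this form it is insensitive to the axis and to free boundaries, and it tolerates the coupling with $\Phi$.

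In \S\ref{S2} we reduce Problem \ref{prob} to an obstacle problem. In \S\ref{S3} we prove a priori estimates and the sliding lemma. The theorems are proved in \S\ref{S4}.

\section{Stream function formulation and the flow force}\label{S2}

When acting on $\psi$ and its variations, $\na$ and $\dv$ refer to the variables $(x,r)$. Integrals over meridian regions are taken with respect to $dx\,dr$, and $Q=\R\times(0,1)$. Positive constants $c,C$ are independent of small $\e$ unless $\e$ is declared fixed.

\subsection{Weighted inequalities}
If $w=0$ on $r=0$, Hardy's inequality gives
\begin{equation}\label{hardy}
\int_0^R\frac{w^2}r\,dr\le R^2\int_0^R\frac{w^2}{r^3}\,dr\le R^2\int_0^R\frac{w_r^2}r\,dr .
\end{equation}
In particular, on bounded regions, a bound for $\int|\na w|^2/r$ gives compactness for the norm $(\int w^2/r)^{1/2}$.

Suppose that $w$ also has bounded support. As in \cite{BW}, we lift to five dimensions, and regard $v=w/r^2$ as a function on $\R\times\R^4$. Since $|\na w|^2/r=r^3|\na v|^2+\p_r(2r^2v^2)$, Nash's inequality \cite{Nash} in $\R^5$ becomes
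\begin{equation}\label{nash}
\int\frac{w^2}r\le C\Big(\int\frac{|\na w|^2}r\Big)^{5/7}\Big(\int r|w|\Big)^{4/7}\le\de\int\frac{|\na w|^2}r+C_\de\Big(\int r|w|\Big)^2 ,
\end{equation}
where $C$ is universal and $\de>0$ is arbitrary.

\begin{lemma}\label{ext}
Let $\psi\ge0$, let $D_t$, $\frac12\le t\le1$, be an increasing family of sets, and put $I(t)=\int_{D_t}\psi^2/r$. Suppose that for all $t<s$ there is a function $w$ as in \eqref{nash}, with $w=\psi$ on $D_t$ and
\[
\int\Big(\frac{|\na w|^2}r+r|w|\Big)\le\frac{a\,I(s)}{(s-t)^2}.
\]
If $a^9I(1)^2$ is smaller than a universal constant, then $\psi=0$ a.e.\ in $D_{1/2}$.
\end{lemma}
\begin{proof}
For $t_k=\frac12+2^{-k-1}$, \eqref{nash} gives $I(t_{k+1})\le C(a4^kI(t_k))^{9/7}$. Hence $I(t_k)\to0$ if $a^{9/7}I(1)^{2/7}$ is small.
\end{proof}

\subsection{The flow force}
\begin{lemma}\label{force}
{\rm(a)} We have $P(\vp)-P(\psi_0)=A(\vp)-\ka^2B(\vp)$ and $0<\ka_*<\infty$, and $P$ attains its minimum on $\A$. If $\ka>\ka_*$, then $\psi_0$ is not a minimizer. If $\ka<\ka_*$, then
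\begin{equation}\label{coer}
P(\vp)-P(\psi_0)\ge c\int_0^1\frac{(\vp-\psi_0)'^2}r\,dr\qquad\text{for all }\vp\in\A .
\end{equation}
{\rm(b)} For a concentrated vortex, $\ka_*<\ka_B$. If $\ka_*<\ka<\ka_B$, then no minimizer of $P$ is $\ge\psi_0$.
\end{lemma}
\begin{proof}
(a) Put $\hat U=U\circ r_0$ and $\eta=\vp-\psi_0$. Differentiating the definition of $K_0$ gives $K_0'=\hat U\hat U'+\ka^2\Ga\Ga'/r_0^2$. The identity follows, because $\int_0^1\hat U(\vp)\vp'dr$ does not depend on $\vp$.

In the variable $y=r^2/2$ we have $|\eta_y|\le|\vp_y-\hat U(\vp)|+C|\eta|$. Gronwall's inequality gives $A\ge c\int\eta'^2/r$. Since $|\Ga\Ga'|\le Cr_0^2$ and $|r_0(z)^2-r^2|\le C|z-\psi_0(r)|$, we have $|B|\le C\int\eta^2/r\le CA$. So $\ka_*>0$, and \eqref{coer} holds for $\ka<\ka_*$. As $\Ga(0)=0$ and $\Ga\not\equiv0$, we have $\Ga\Ga'>0$ on some interval. A small perturbation supported there has $B>0$, so $\ka_*<\infty$. Minimizers exist by the direct method, using \eqref{hardy} near $r=0$ and the bound $0\le\vp\le m$ elsewhere.

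(b) Now $\psi_0=r^2/2$, and
\[
A=\frac12\int_0^1\frac{\eta'^2}r\,dr,\qquad B=\int_0^1\frac1r\int_0^{\eta}g(\psi_0+t)\,t\,dt\,dr .
\]
Let $\eta_1\ge0$ be a minimizer in \eqref{kB}. Its Euler--Lagrange equation gives $|\eta_1'|\le Cr$. For small $t>0$, the function $\vp=\psi_0-t\eta_1$ lies in $\A$, and $B>\ka_B^{-2}A$ because $g$ is strictly decreasing. Thus $\ka_*<\ka_B$. If $\vp\ge\psi_0$, then $B\le\ka_B^{-2}A$, so $P(\vp)\ge P(\psi_0)>\min P$ for $\ka_*<\ka<\ka_B$.
\end{proof}

\subsection{The obstacle problem}
For $\beta>-1/(\gamma-1)$, the equation $s^2/(2\rho^2)+h(\rho)=\beta$ has a unique root $\rho(s,\beta)$ with $s^2<\rho^{\gamma+1}$ precisely when $0\le s<s_*(\beta)$. Here $s_*$ is a smooth positive function. Put $F(s,\beta)=p(\rho)-p(1)+s^2/\rho$. Then
\begin{equation}\label{Fexp}
F_s=\frac s\rho,\qquad F_\beta=\rho,\qquad F_{ss}>0,\qquad F=\frac{s^2}2+\beta+\frac12\Big(\beta-\frac{s^2}2\Big)^2+\cdots,
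\end{equation}
where the last formula is the Taylor expansion in $(s^2,\beta)$ at the origin.

We use a subsonic cut-off, as in \cite{Bers,XX}. Let $\C=\{\beta\in I,\ 0\le s\le\vartheta s_*(\beta)\}$, where $I$ is a compact interval and $\vartheta<1$. Choose a smooth $\chi(s,\beta)\in[0,1]$, compactly supported in the subsonic region, with $\chi=1$ near $\C$, $\chi_s\le0$, and $\chi_s=0$ near $s=0$. Let $a_0$ be a constant with $a_0\ge1/\rho$ on the support of $\chi$, and set
\[
a=\frac\chi\rho+(1-\chi)a_0,\qquad \tilde F(s,\beta)=\tilde F(0,\beta)+\int_0^st\,a(t,\beta)\,dt .
\]
Here $\tilde F(0,\cdot)$ is smooth and convex, equals $F(0,\cdot)$ on $I$, and is affine for large $|\beta|$. Then $\tilde F=F$ on $\C$, and
\[
\tilde F_{ss}=\chi F_{ss}+(1-\chi)a_0+s\chi_s(\rho^{-1}-a_0)\ge c .
\]
The function $a$ is constant outside a compact set. The functions $\tilde F_\beta$ and $\tilde F_{\beta\beta}$ are bounded, and $\tilde F_{\beta\beta}=0$ for large $|\beta|$.

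For a given function $\Phi$, and for $z\in[0,m]$, $q\in\R^2$, define the Lagrangians
\[
L^\e(x,r,z,q)=\frac r{\e^2}\tilde F\Big(\frac{\e|q|}r,\ \e^2\beta_\e(r,z)+\e^2\Phi\Big),\qquad L^0(r,z,q)=\frac{|q|^2}{2r}+r\beta_0(r,z).
\]
We call the argument of $\tilde F$ the \emph{state}, and we write $L(\psi)$ for $L(x,r,\psi,\na\psi)$. We have $L^\e_q=aq/r$ and $L^\e_z=r\tilde F_\beta f_\e$. If $|\e^2\Phi|\le C_1$, then $L=L^\e$ and $L=L^0$ satisfy
\begin{equation}\label{struc}
\frac cr\,{\rm Id}\le L_{qq}\le\frac Cr\,{\rm Id},\qquad |L_{qz}|+|L_{zz}|\le\frac Cr,\qquad |L_z|\le C\Big(r+\frac zr\Big).
\end{equation}
Indeed, where $a_\beta$ or $\tilde F_{\beta\beta}$ is nonzero, $\e\ka|\Ga|/r$ is bounded, and hence $\e|f_\e|\le C/r$. Where $a_\beta\neq0$, $\e|q|/r$ is bounded too. The constants depend on the duct only through $\max R_2$. It follows that, wherever $w=\psi-\psi'$ and $\na w=\na\psi-\na\psi'$,
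\begin{equation}\label{mono}
\big(L_q(\psi)-L_q(\psi')\big)\cdot\na w+\big(L_z(\psi)-L_z(\psi')\big)w\ge\frac{c|\na w|^2-Cw^2}r .
\end{equation}

Let $X(\Om)$ be the space of functions $\zeta$ of bounded support with $\int|\na\zeta|^2/r<\infty$ that vanish on $\Sigma_0\cup\Sigma_1$. By \eqref{hardy}, $C_c^\infty(\Om)$ is dense in it. We say that $\psi$ \emph{solves the obstacle problem for} $L$ if $0\le\psi\le m$, $\psi=0$ on $\Sigma_0$, $\psi=m$ on $\Sigma_1$, the integrals $\int_{|x-x_0|<1}|\na\psi|^2/r$ are bounded in $x_0$, and
\begin{equation}\label{VI}
\int_\Om L_q(\psi)\cdot\na\zeta+L_z(\psi)\zeta\ge0\qquad\text{for all }\zeta\in X(\Om)\text{ with }0\le\psi+\zeta\le m .
\end{equation}
By approximation, test functions that decay exponentially in $x$ are also allowed. If the states of $\psi$ lie in $\C$, then $L_q^\e=\na\psi/(r\rho)$ and $L^\e_z=r\rho f_\e$.

\begin{lemma}\label{equiv}
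{\rm(a)} The stream function of an admissible flow solves the obstacle problem for $L^\e$, provided that $\C$ contains its states.

{\rm(b)} Let $\psi\in C^1(\ol\Om\cap\{r>0\})\cap H^2_{loc}(\Om)$ solve the obstacle problem for $L^\e$, with $|\na\psi|\le Cr$, $\Phi\in C^1$ and states in $\C$. Define $\rho$ from the state, $(u_x,u_r)$ from $\psi$, and $u_\theta=\ka\Ga(\psi)/r$. Then the first two equations of \eqref{EP}, the slip condition, {\rm(A1)} and {\rm(A2)} hold.
\end{lemma}
\begin{proof}
Under (A1), the continuity equation and the $\theta$-momentum equation hold identically. The meridional part of the momentum equation $\bu\times\operatorname{curl}\bu=\na\mathcal K$ reads
\[
\mu\,\na\psi=0\quad\text{a.e.},\qquad\text{where }\mu=-\dv\Big(\frac{\na\psi}{r\rho}\Big)+r\rho f_\e(r,\psi).
\]
The divergence vanishes a.e.\ on $\{\na\psi=0\}$, and this set contains $\{\psi=0\}\cup\{\psi=m\}$. So the momentum equation and (A2) together are equivalent to the following conditions a.e.: $\mu=0$ where $0<\psi<m$, $\mu\ge0$ where $\psi=0$, and $\mu\le0$ where $\psi=m$. These are equivalent to \eqref{VI}. The fields are bounded and the axis has codimension two, so the equations hold weakly across the axis.
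\end{proof}

\section{Estimates for the obstacle problem}\label{S3}

In \S\ref{S31} and \S\ref{S32} we also allow the periodic domain obtained from $\N\cap\{|x|<N\}$, $N>x_*+1$, by repeated reflection. The constants do not depend on $N$.

\subsection{Estimates near the axis}\label{S31}
For $0\le r\le\de$ define
\[
\chi_\pm(r)=a_\pm\Big(r^2\mp\frac{r^3}{2\de}\Big),\qquad a_\pm=\frac m{\de^2(1\mp\frac12)} .
\]
These functions increase from $0$ to $m$.

\begin{lemma}\label{bar}
Let $\psi$ solve the obstacle problem for $L^0$, or for $L^\e$ with $|\e^2\Phi|+|\e^2\na\Phi|\le C_1$. There is $\de_0>0$, depending on the duct only through $\max R_2$, such that the following holds for $\de\le\de_0$ and $\e\le\e_0(\de)$.
\begin{itemize}
\item[(a)] If $\de<\min R_2$, then $\psi\le\chi_+$ for $r<\de$.
\item[(b)] In a nozzle with $R_+=\de$, we have $\int_{|x-x_0|<1}(\chi_--\psi)_+^2/r\to0$ as $x_0\to+\infty$.
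\end{itemize}
\end{lemma}
\begin{proof}
Let $s=\chi_\pm'/r=a_\pm(2\mp3r/(2\de))$. Then
\[
\dv L^\e_q(\chi_\pm)=\mp\frac{3a_\pm}{2\de}\tilde F_{ss}+s\,a_\beta\,\e^2\p_r\big(\beta_\e(r,\chi_\pm)+\Phi\big).
\]
Also $|\p_r(\beta_\e(r,\chi_\pm))|\le C(\de)$ and $|L_z(\chi_\pm)|\le Ca_\pm$. Hence
\[
\pm\big(-\dv L_q(\chi_\pm)+L_z(\chi_\pm)\big)\ge a_\pm\Big(\frac c\de-C-C(\de)\e^2\Big)>0
\]
if $\de$ and then $\e$ are small. The same holds for $L^0$.

Put $w=(\pm(\psi-\chi_\pm))_+$ for $r<\de$. It vanishes on $\Sigma_0$, and on $r=\de$ in the region under consideration. Take $\zeta=\mp\xi^2w$ in \eqref{VI}, with $\xi=\xi(x)\in[0,1]$. By \eqref{struc}, \eqref{mono} and \eqref{hardy},
\[
\int\xi^2\frac{w^2}r\le\de^2\int\xi^2\frac{|\na w|^2}r\le C\de^2\int(\xi^2+\xi'^2)\frac{w^2}r .
\]
For (a), take $\xi=e^{-|x|}$; then $w=0$ if $\de$ is small. For (b), take $e^{-|x-x_0|}$ times a fixed cut-off function that vanishes for $x\le x_*$ and equals $1$ for $x\ge x_*+1$. Then $\int\xi^2w^2/r\le Ce^{-2x_0}$.
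\end{proof}

We use the following estimate from \cite{Lie}. Let $u$ be a bounded weak solution of $\dv{\bf A}(y,u,\na u)=H$ with $H$ bounded. Assume that ${\bf A}_q$ is bounded and uniformly elliptic, that ${\bf A}(y,z,0)=0$, and that ${\bf A}$ is Lipschitz in $(y,z)$ with constant $C(1+|q|)$. Then $u$ satisfies local $C^{1,\alpha}$ estimates, both in the interior and up to a smooth part of the boundary on which it is constant.

\begin{lemma}\label{grad}
Under the assumptions of Lemma \ref{bar}, and for small $\e$, we have $|\na\psi|\le Cr$. Moreover, $\psi$ is bounded in $C^{1,\alpha}(\ol\Om\cap\{r\ge r_1\})$ for each $r_1>0$, and $\psi\in H^2_{loc}(\Om)$ with uniform local bounds.
\end{lemma}
\begin{proof}
By Lemma \ref{bar}(a), $\psi\le Cr^2$. Hence $|L_z(\psi)|\le Cr$.

Let $\sigma\in C_c^\infty(\Om)$ with $0\le\sigma\le1$. Take $\zeta=-\sigma\min(\psi,t)$ in \eqref{VI}, divide by $t$, and discard the term containing $L_q\cdot\na\psi\ge0$. Since $L_q(\psi)=0$ a.e.\ on $\{\psi=0\}$, letting $t\to0$ gives $\int L_q\cdot\na\sigma\le\int|L_z|\sigma$. The choice $\zeta=\sigma\min(m-\psi,t)$ gives the opposite bound. Thus $|\dv L_q(\psi)|\le Cr$.

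Given $(x_1,r_1)\in\Om$, put $\hat\psi(\hat x,\hat r)=r_1^{-2}\psi(x_1+r_1\hat x,r_1\hat r)$. Work in a disc of fixed small radius about $(0,1)$, which meets at most one of the two boundaries. There $\hat\psi$ is bounded, and $\dv(a\na\hat\psi/\hat r)$ is bounded. The coefficient $a$ is evaluated at $\e|\na\hat\psi|/\hat r$ and at a uniformly Lipschitz function of $(\hat x,\hat r,\hat\psi)$. The rescaled boundary is uniformly smooth. The quoted estimate therefore bounds $\hat\psi$ in $C^{1,\alpha}$, and gives $|\na\psi(x_1,r_1)|\le Cr_1$. The $H^2$ bound follows by difference quotients.
\end{proof}

\subsection{The electric potential}\label{S32}
\begin{lemma}\label{pot}
Let $\la>0$, let $\varrho$ be bounded, and let $|v|\le C_1$. Suppose that $v$ solves $\Delta v=\la(\varrho-b)$ in $\N$ with $\p_{\bf n}v=0$, or the corresponding variational inequality with the constraint $|v|\le C_1$.
\begin{itemize}
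\item[(a)] Then $\|v\|_{C^{1,\alpha}}\le C(\|v\|_\infty+\|\varrho-b\|_\infty)$.
\item[(b)] Let $|k|<C_1$ and $w=(\pm(v-k))_+$. If $\pm(\varrho-b)\ge cw$ on $\{w>0,\ |x-x_0|<d\}$, then $w\le\omega(d)$ on $\{x=x_0\}$, where $\omega(d)\to0$ as $d\to\infty$. In particular, $w=0$ if $d=\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
The truncation argument of Lemma \ref{grad} shows that $v$ solves a Neumann problem with $|\Delta v|\le\la|\varrho-b|$. So (a) follows from local $W^{2,p}$ estimates.

For (b), testing with $\xi^2w$ gives $c\la\int_\N\xi^2w^2\le\int_\N|\na\xi|^2w^2$. Take $\xi=e^{-\mu|x-x_0|}$ with $\mu$ small, cut off near $|x-x_0|=d$. Then the $L^2$ norm of $w$ on $\{|x-x_0|<1\}$ is $O(e^{-\mu d})$, and the claim follows from (a).
\end{proof}

\begin{proposition}\label{apriori}
Let $b\equiv1$ and $M_0<1$. There is a set $\C$, depending only on $\gamma$ and $M_0$, such that for small $\e$ every admissible flow with $M\le M_0$ has its states in $\C$ and satisfies
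\[
|\na\psi|\le Cr,\qquad |\rho-1|\le C\e^2,\qquad |\Phi|+|\na\Phi|\le C .
\]
Consequently,
\begin{equation}\label{err}
|L^\e_q(\psi)-L^0_q(\psi)|\le C\e^2,\qquad |L^\e_z(\psi)-L^0_z(\psi)|\le C\e^2r .
\end{equation}
\end{proposition}
\begin{proof}
Let $v=\e^2\Phi$. We have $h(\rho)+\e^2|\bu|^2/2=v+O(\e^2)$ and $\e^2|\bu|^2\le\rho^{\gamma-1}$. So $\rho\ge1+c$ where $v\ge1$, and $\rho\le1-c$ where $v\le-1/(2\gamma-2)$. By Lemma \ref{pot}(b), $-1/(2\gamma-2)\le v\le1$; this is trivial if $\la=0$. The same identity now bounds $\rho$ from above and away from zero. Together with $M\le M_0$, this confines the states to a fixed set $\C$.

Lemmas \ref{equiv}(a), \ref{pot}(a) and \ref{grad} give $|\na\psi|\le Cr$. Hence $|\bu|\le C$ and $h(\rho)=v+O(\e^2)$. Lemma \ref{pot}(b) now gives $|v|\le C\e^2$, so $\rho=1+O(\e^2)$. Finally, Lemma \ref{pot}(a) gives $|\na v|\le C\e^2$.
\end{proof}

\subsection{Stagnation in wide nozzles}
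\begin{lemma}\label{dead}
Consider an admissible flow in a nozzle. Suppose that $C_0^{-1}\le\rho\le C_0$, and that $f_\e(r,z)\ge k>0$ for $r\ge r_1$ and $z\in[0,m]$. If $R_+\ge R_*(C_0,k,r_1,m)$, then $\psi=0$ in $\{x\ge x_*+R_+/4,\ |r-R_+/2|\le R_+/8\}$.
\end{lemma}
\begin{proof}
Let $\ell=R_+/4\ge r_1$ and $x_0\ge x_*+\ell$. Let $D_t$ be the disc of radius $t\ell$ about $(x_0,2\ell)$. Take $\zeta=-\xi^2\psi$ in \eqref{VI}, where $\xi$ is a cut-off function between $D_t$ and $D_s$. This gives
\[
\int\xi^2\Big(\frac{|\na\psi|^2}r+r\psi\Big)\le C\int|\na\xi|^2\frac{\psi^2}r .
\]
Apply Lemma \ref{ext} with $w=\xi^2\psi$, $a=C\ell^{-2}$ and $I(1)\le C\ell$.
\end{proof}

\subsection{A sliding lemma}
Here $L$ is either $L^0$, or $L^\e$ with $\e$ fixed and $\Phi=0$. Thus $L$ does not depend on $x$. We put $P_L(\vp)=\int_0^1L(r,\vp,(0,\vp'))\,dr$, so that $P_{L^0}=P$.

\begin{lemma}\label{slide}
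Let $\psi_n:\ol Q\to[0,m]$ satisfy $\psi_n(x,0)=0$ and $|\na\psi_n|\le Cr$. Let $0\le e_n\to0$ and $\vp\in\A$.

{\rm(a)} Assume that, for all $w\in X(Q)$ with $0\le w\le\psi_n$,
\begin{equation}\label{sub}
\int_QL_q(\psi_n)\cdot\na w+L_z(\psi_n)w\le e_n\int_Q(|\na w|+rw).
\end{equation}
Assume that, for each $n$, $\int_{|x-s|<1}r(\psi_n-\vp)_+\to0$ as $s\to+\infty$. If $\ol\vp_n=\sup_x\psi_n(x,\cdot)$ converges uniformly to $\ol\vp$, then
\[
P_L(\max(\vp,\ol\vp))\le P_L(\vp).
\]

{\rm(b)} Assume instead that $\psi_n(x,1)=m$, and that \eqref{sub} holds with the left side multiplied by $-1$ whenever $0\le w\le m-\psi_n$. Assume that $\int_{|x-s|<1}r(\vp-\psi_n)_+\to0$ as $s\to+\infty$. If $\ul\vp_n=\inf_x\psi_n(x,\cdot)$ converges uniformly to $\ul\vp$, then $P_L(\min(\vp,\ul\vp))\le P_L(\vp)$.
\end{lemma}
\begin{proof}
{\bf 1.} Put $\Theta_n=\max(\vp,\ol\vp_n)$ and $\Theta=\max(\vp,\ol\vp)$. These functions form a bounded set in $\A$. Fix $N\ge1$ and $\tau\in(0,1)$, and let $Q_N=(-N,N)\times(0,1)$. Let $V_n$ minimize
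\[
\int_{Q_N}\big(L(V)-\tau rV\big)\qquad\text{subject to}\quad\vp\le V\le\Theta_n,\quad V=\Theta_n\text{ on }x=\pm N .
\]
Compare with the function that equals $\vp$ for $|x|\le N-1$ and is affine in $x$ on the two remaining pieces. We obtain
\begin{equation}\label{Vn}
\int_{Q_N}L(V_n)\le2NP_L(\vp)+C+\tau mN ,
\end{equation}
where $C$ does not depend on $n,N,\tau$.

\smallskip
{\bf 2.} For $s\in\R$, put $w=(\psi_n(\cdot+s,\cdot)-V_n)_+$ and $\alpha(s)=\int_{Q_N}rw$. Since $\psi_n\le\Theta_n$, the function $w$ vanishes on $\p Q_N$, and $V_n+w\le\Theta_n$. By minimality,
\[
\int L_q(V_n)\cdot\na w+L_z(V_n)w\ge\tau\alpha(s).
\]
Subtract this from the translate of \eqref{sub} and use \eqref{mono}:
\[
\int\frac{c|\na w|^2-Cw^2}r+\tau\alpha(s)\le e_n\int(|\na w|+rw).
\]
By \eqref{nash} and Young's inequality, once $e_n\le\tau/2$ we have
\[
\frac\tau2\alpha(s)\le C_2\alpha(s)^2+C_2Ne_n^2 .
\]
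For large $n$, this excludes the value $\alpha(s)=\tau/(4C_2)$. The function $\alpha$ is continuous, and it tends to $0$ as $s\to+\infty$ because $V_n\ge\vp$. Hence $\alpha<\tau/(4C_2)$ on all of $\R$. Therefore $\sup_s\alpha(s)\le4C_2Ne_n^2/\tau$.

\smallskip
{\bf 3.} Cover $Q_N$ by $CNd^{-2}$ squares of side $d$. By the Lipschitz bound and the definition of $\ol\vp_n$, each square admits a shift $s$ with $\psi_n(\cdot+s,\cdot)\ge\ol\vp_n-Cd$ on that square. Since $\Theta_n-V_n=(\ol\vp_n-V_n)_+$, we get
\[
\int_{Q_N}r(\Theta_n-V_n)\le CN\Big(d+d^{-2}\sup_s\alpha(s)\Big).
\]
Letting $n\to\infty$ and then $d\to0$, we see that $V_n\to\Theta$ in measure. By \eqref{Vn}, $\int|\na V_n|^2/r$ is bounded. Lower semicontinuity now gives $2NP_L(\Theta)\le2NP_L(\vp)+C+\tau mN$. Dividing by $N$, and letting $N\to\infty$ and $\tau\to0$, proves (a).

For (b), put $\Theta_n=\min(\vp,\ul\vp_n)$, minimize $\int(L(V)+\tau rV)$ subject to $\Theta_n\le V\le\vp$ and the same end conditions, and take $w=(V_n-\psi_n(\cdot+s,\cdot))_+$. The three steps are unchanged apart from signs.
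\end{proof}

We apply Lemma \ref{slide} to an admissible flow as follows. If $R_2\ge1$, we extend $\psi$ by $0$ into the centre body and restrict it to $Q$. Then $\zeta=-w$ is allowed in \eqref{VI} for every $w$ as in (a). In a nozzle with $R_2\le1$, we extend $\psi$ by $m$ to $Q$, and $\zeta=w$ is allowed for every $w$ as in (b). In both cases the upstream condition gives
\begin{equation}\label{order}
\inf_x\psi(x,\cdot)\le\psi_0\le\sup_x\psi(x,\cdot).
\end{equation}
If $\la=0$, we can use $L=L^\e$, a constant sequence and $e_n=0$. For any $\la\ge0$ and flows as in Proposition \ref{apriori} with $\e_n\to0$, we can use $L=L^0$ and $e_n=C\e_n^2$, by \eqref{err}. The uniform limits then exist along a subsequence.

\section{Proof of the main theorems}\label{S4}

\subsection{Proof of Theorem \ref{T1}}
We write the proof for $\la>0$. If $\la=0$, omit $\Phi$ and $b$ throughout.

\subsubsection*{Step 1: Minimization in a finite duct}
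Let $b_1=\inf b$ and $b_2=\sup b$. Fix $\C$ with $\vartheta=\frac12$ and with $[h(b_1),h(b_2)]$ in the interior of $I$. Fix $C_1>\max_I|\beta|$. On $\Om_N=\Om\cap\{|x|<N\}$, minimize
\[
J(\psi,\Phi)=\int_{\Om_N}\ell(\psi,\Phi),\qquad \ell=L^\e(\psi)-rb\Phi+\frac{\e^2}{2\la}r|\na\Phi|^2 ,
\]
subject to $0\le\psi\le m$, $\psi=0$ on $\Sigma_0$, $\psi=m$ on $\Sigma_1$, and $|\e^2\Phi|\le C_1$. No condition is imposed at $x=\pm N$.

For fixed $\e$ we have $L^\e\ge(c|q|^2-Cz^2)/r-Cr$. Also $\ell$ is convex in the gradients. So a minimizer exists, by \eqref{hardy} and the direct method. Extend it periodically by reflection. Then $\psi$ solves the obstacle problem for $L^\e$. The function $v=\e^2\Phi$ solves the variational inequality of Lemma \ref{pot}, where $\varrho$ is $\tilde F_\beta$ evaluated at the state.

\subsubsection*{Step 2: Removal of the cut-off}
Since $\tilde F_\beta$ is bounded, Lemma \ref{pot}(a) bounds $\na v$. By Lemma \ref{grad}, $|\na\psi|\le Cr$ uniformly in $N$ and $\e$. So $\beta_\e(r,\psi)$ is bounded, and
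\[
\varrho=\tilde F_\beta(0,v)+O(\e^2).
\]
The function $\tilde F_\beta(0,\cdot)$ is nondecreasing and equals $h^{-1}$ on $I$. Lemma \ref{pot}(b) therefore gives
\[
h(b_1)-C\e^2\le v\le h(b_2)+C\e^2 .
\]
For small $\e$, the constraint on $\Phi$ is thus inactive and all states lie in $\C$. Hence $\varrho=\rho$, and the Poisson equation holds.

The reflected doping equals $1$ for $-2N<x<0$. Apply Lemma \ref{pot}(b) there with $k=\pm C\e^2$. We find $Y=Y(\e)$, independent of $N$, such that
\begin{equation}\label{Phib}
|\Phi|\le C\qquad\text{for }-N\le x\le-Y .
\end{equation}

\subsubsection*{Step 3: The upstream estimate}
Put $\eta=\psi-\psi_0$ and $\Psi=\Phi-\Phi_0$. We claim that, for small $\e$ and $-N<x<-Y$,
\begin{equation}\label{upc}
\int_0^1\big(\ell(\psi,\Phi)-\ell(\psi_0,\Phi_0)\big)dr\ge c\int_0^1\Big(\frac{|\na\eta|^2}r+\e^2r\big(\Psi^2+|\na\Psi|^2\big)\Big)dr .
\end{equation}
On the segment joining the two pairs, $\na\psi/r$, $\psi/r^2$ and $\Phi$ are bounded, by Step 2. By \eqref{Fexp}, on this segment
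\[
\ell=L^0(\psi)+\e^2r\Big[k_\e(\psi)+G_\e\Big(\frac{\na\psi}r,\beta_\e(r,\psi)+\Phi\Big)+\frac{|\na\Phi|^2}{2\la}\Big].
\]
Here $k_\e=(K_\e-K_0)/\e^2$ is bounded in $C^2$, and $G_\e(q,\beta)=\frac12(\beta-\frac12|q|^2)^2+O(\e^2)$ in $C^2$ on bounded sets. By \eqref{coer},
\[
\int_0^1\big(L^0(\psi)-L^0(\psi_0)\big)dr=\int_0^1\frac{\eta_x^2}{2r}\,dr+P(\psi(x,\cdot))-P(\psi_0)\ge c\int_0^1\frac{|\na\eta|^2}r\,dr .
\]
Expand the bracket to second order about $(\psi_0,\Phi_0)$. Its first-order terms contain no $x$-derivatives. They integrate to zero, because $(\psi_0,\Phi_0)$ is a critical point of $\int_0^1\ell\,dr$ and $\psi_0$ is a critical point of $P$. On the segment we have $|f_\e|\le C$, $|\p_zf_\e|\le C/r^2$ and $\p_\beta^2G_\e=1+O(\e^2)$. So the second-order remainder of the bracket is at least
\[
c\Psi^2+\frac{|\na\Psi|^2}{2\la}-C\,\frac{|\na\eta|^2+\eta^2}{r^2}.
\]
With \eqref{hardy}, this proves \eqref{upc}.

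Now compare $(\psi,\Phi)$ with the pair that equals $(\psi_0,\Phi_0)$ for $x<-Y-1$, equals $(\psi,\Phi)$ for $x>-Y$, and is interpolated linearly in between. The contribution of the middle layer is bounded independently of $N$. By minimality and \eqref{upc},
\begin{equation}\label{H1}
\int_{-N}^{-Y-1}\!\!\int_0^1\Big(\frac{|\na\eta|^2}r+r\big(\Psi^2+|\na\Psi|^2\big)\Big)dr\,dx\le C(\e).
\end{equation}

\subsubsection*{Step 4: Passage to the limit}
Fix a small $\e$ and let $N\to\infty$. By Lemmas \ref{grad} and \ref{pot}, a subsequence converges in $C^1_{loc}$ away from the axis. The limit solves the obstacle problem and the Poisson equation, and obeys the same bounds. By \eqref{H1}, \eqref{hardy} and the uniform H\"older estimates, $\eta$, $\na\eta$ and $\Psi$ tend to zero as $x\to-\infty$, locally uniformly in $r\in(0,1]$. Lemma \ref{equiv}(b) yields an admissible flow with $|\bu|\le C$ and $M\le C\e$. \hfill$\Box$

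\subsection{Proof of Theorem \ref{T2}}

\subsubsection*{Step 1: Choice of the ducts}
Fix $\C$ as in Proposition \ref{apriori}. Let $L=L^0$ if $\la>0$, and $L=L^\e$ if $\la=0$. In either case $P_L$ has a minimizer $\vp_*\in\A$. It is an $x$-independent solution of the obstacle problem in the straight pipe. By Lemma \ref{grad}, $\vp_*\in C^1(0,1]$ and $\vp_*\le C_0r^2$, with $C_0$ independent of $\e$.

Let $\N_1$ be any duct with $R_2\ge1$ and $R_1(x_*)\ge1$. The extended stream function of a flow in $\N_1$ vanishes in $Q$ for $x\ge x_*$. So Lemma \ref{slide}(a) applies to every $\vp\in\A$.

Let $\de_0$ be given by Lemma \ref{bar} for $C_1=1$ and $\max R_2=1$. Choose $\de<\min(\de_0,1)$ with $2m/(3\de^2)\ge C_0$, so that $\chi_-\ge\vp_*$ on $[0,\de]$. Let $\N_2$ be any nozzle with $R_2\le1$ and $R_+=\de$. By Proposition \ref{apriori}, flows in $\N_2$ with $M\le M_0$ satisfy $|\e^2\Phi|+|\e^2\na\Phi|\le1$ for small $\e$. By Lemma \ref{bar}(b), Lemma \ref{slide}(b) applies to them with $\vp=\vp_*$.

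\subsubsection*{Step 2: The case $\la>0$}
Suppose that $\N_1$ carries admissible flows with $M\le M_0$ for a sequence $\e_n\to0$. By Lemma \ref{slide}(a) and \eqref{order}, $\max(\vp_*,\ol\vp)$ is a minimizer of $P$ that is $\ge\psi_0$. In the same way, a sequence of flows in $\N_2$ yields a minimizer $\le\psi_0$. By assumption, one of these two conclusions is false. The corresponding duct carries no such flow for small $\e$.

\subsubsection*{Step 3: The case $\la=0$}
By Lemma \ref{force} and approximation, there is $\vp\in\A$ with $|\vp'|\le Cr$ and $P(\vp)<P(\psi_0)$. By \eqref{Fexp}, $P_{L^\e}(\vp)\to P(\vp)$ and $P_{L^\e}(\psi_0)\to P(\psi_0)$. So $\psi_0$ does not minimize $P_L$ for small $\e$.

Suppose that both ducts carry an admissible flow with $M\le M_0$ for such an $\e$. The flow in $\N_2$ gives a minimizer $\vp_-\le\psi_0$ of $P_L$. Let $\psi$ be the flow in $\N_1$, and let $\ol\vp=\sup_x\psi$. Lemma \ref{slide}(a) with $\vp=\vp_-$ shows that $\ol\vp$ is a minimizer too. Hence $\ol\vp\ge\psi_0$ and $\ol\vp\ne\psi_0$. Since $\ol\vp$ is continuous and $\psi_0<m$ on $[0,1)$, there is $r_1\in(0,1)$ with $\psi_0(r_1)<\ol\vp(r_1)<m$.

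The function $\psi(\cdot,r_1)$ tends to $\psi_0(r_1)$ at $-\infty$ and vanishes for large $x$. So the closed set $Z=\{x:\psi(x,r_1)=\ol\vp(r_1)\}$ is nonempty and bounded. Near a point $(x,r_1)$ with $x\in Z$, both $\psi$ and $\ol\vp$ are $C^1$ solutions of $\dv L_q=L_z$. Their difference $\ol\vp-\psi\ge0$ solves a linear uniformly elliptic equation in divergence form with bounded coefficients. By Harnack's inequality \cite[Theorem 8.20]{GT}, it vanishes near that point. So $Z$ is also open, which is a contradiction. \hfill$\Box$

\subsection{Proof of Theorem \ref{T3}}
The inequality $\ka_*<\ka_B$ is part of Lemma \ref{force}(b). Here $m=\frac12$, $\psi_0=r^2/2$, $K_0'=\ka^2g/2$, and
\[
f_0(r,z)=\ka^2g(z)\Big(\frac12-\frac z{r^2}\Big).
\]
Consider an admissible flow with $M\le M_0$, for small $\e$. By Proposition \ref{apriori}, $\frac12\le\rho\le2$. Also $f_\e\ge\ka^2g(m)/4$ for $r\ge2$. Let $R_*\ge8$ be given by Lemma \ref{dead}. Then $\psi=0$ on the half-line $r=R_+/2$, $x\ge x_2:=x_*+R_+/4$.

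\subsubsection*{Step 1: An upper bound for $\psi$}
Put $w=(\psi-\psi_0)_+$ in $Q$, and $w=0$ for $r\ge1$. Since $g$ is positive and decreasing,
\begin{equation}\label{fw}
-f_0(r,\psi)\le\ka^2g(\psi_0)\,w/r^2\quad\text{for }r<1,\qquad -f_0(r,\psi)\le0\quad\text{for }r\ge1 .
\end{equation}
Take $\zeta=-\xi^2w$ in \eqref{VI}, with $\xi=e^{-\mu|x-x_0|}$. We use \eqref{err}, \eqref{fw}, \eqref{kB}, \eqref{hardy} and $\dv(\na\psi_0/r)=0$ to get
\[
\Big(1-\frac{\ka^2}{\ka_B^2}-C\mu\Big)\int\xi^2\frac{|\na w|^2}r\le C\e^2\int\xi^2(|\na w|+w).
\]
For each small $\mu>0$, it follows that $\int\xi^2w^2/r\le C\e^4$, uniformly in $x_0$.

\subsubsection*{Step 2: The stagnant core}
In the region $D=\{x>x_2,\ r<R_+/2\}$, we may take $\zeta=-\xi^2\psi$ for any $\xi(x)\in[0,1]$ that vanishes at $x_2$. By \eqref{err} and \eqref{fw},
\[
\int_D\xi^2\frac{|\na\psi|^2}r\le C\int_D\frac{\xi^2w\psi+\xi'^2\psi^2}r+C\e^2\int_D\big(|\na(\xi^2\psi)|+r\xi^2\psi\big).
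\]
Let $\xi$ be $e^{-\mu|x-x_0|}$ times a fixed cut-off function at $x_2$, with $\mu$ small. Put $D_t=D\cap\{|x-x_0|<t\}$. By \eqref{hardy} and Step 1,
\[
I(1)=\int_{D_1}\frac{\psi^2}r\le C\e^4+Ce^{-2\mu x_0}.
\]
Next, $f_\e(r,\psi)\ge c-C\psi/r^2$. So a cut-off function $\xi(x)$ between $D_t$ and $D_s$ gives
\[
\int_D\xi^2\Big(\frac{|\na\psi|^2}r+r\psi\Big)\le\frac{C\,I(s)}{(s-t)^2}.
\]
By Lemma \ref{ext}, $\psi=0$ in $D_{1/2}$ when $\e$ is small and $x_0$ is large. This proves (a).

\subsubsection*{Step 3: The threshold}
For $\ka<\ka_*$, a flow exists by Theorem \ref{T1}. Let $\ka_*<\ka<\ka_B$, and suppose that flows exist for a sequence $\e_n\to0$. By (a), their stream functions vanish in $Q$ for large $x$. Apply Lemma \ref{slide}(a) with $L=L^0$ and with $\vp$ a minimizer of $P$. By \eqref{order}, we obtain a minimizer $\ge\psi_0$. This contradicts Lemma \ref{force}(b). \hfill$\Box$

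\subsection{Proof of Theorem \ref{T4}}
(a) Let $\vp$ be a subsonic profile. Choose $\C$ to contain the states of $\vp$, of the flow, and of the zero function. Lemma \ref{slide}(a), with $L=L^\e$ and $e_n=0$, gives $P_L(\Theta)\le P_L(\vp)=P_\e(\vp)$ for $\Theta=\max(\vp,\sup_x\psi)\ge\psi_0$.

The profiles $z=\vp$ and $z=\psi(x,\cdot)$ all satisfy
\[
\e^2\beta_\e(r,z)\in I,\qquad \e|z'|\le\vartheta\,r\,s_*\big(\e^2\beta_\e(r,z)\big).
\]
The right side of the inequality is continuous in $(r,z)$ for $r>0$, so both conditions pass to the supremum $\Theta$. Thus $\Theta$ is a subsonic profile, and $P_\e(\Theta)=P_L(\Theta)\le P_\e(\vp)$. This proves \eqref{nec}.

(b) We have $h(\rho)+\e^2|\bu|^2/2=\e^2K_\e(\psi)\ge0$ and $M<1$. These bound $\rho$ from above and away from zero, independently of the diffuser and the flow. Also $f_\e\ge\frac12\min K_\e'$ for large $r$. Lemma \ref{dead} gives the first assertion. If $u_x\ge0$ for large $x$, then $\psi$ is nondecreasing in $r$ there. So $\psi$ vanishes in $Q$ for large $x$, provided that $R_*\ge2$, and the proof of (a) applies. \hfill$\Box$

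\begin{thebibliography}{99}\small
\bibitem{BDX} M. Bae, B. Duan, C. Xie, Subsonic flow for the multidimensional Euler--Poisson system, \emph{Arch. Ration. Mech. Anal.} 220 (2016), 155--191.
\bibitem{BDX26} M. Bae, B. Duan, C. Xie, Global uniqueness of subsonic flows for the steady Euler--Poisson system, arXiv:2603.17739.
\bibitem{BW} M. Bae, S. Weng, 3-D axisymmetric subsonic flows with nonzero swirl for the compressible Euler--Poisson system, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 161--186.
\bibitem{BY} M. Bae, J.-S. Yoon, Contact discontinuities for 3-D axisymmetric flows with nonzero swirl, arXiv:2609.19821.
\bibitem{Ben} T. B. Benjamin, Theory of the vortex breakdown phenomenon, \emph{J. Fluid Mech.} 14 (1962), 593--629.
\bibitem{BBC} H. Berestycki, J. Bouhours, G. Chapuisat, Front blocking and propagation in cylinders with varying cross section, \emph{Calc. Var. Partial Differential Equations} 55 (2016).
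\bibitem{BN} H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.
\bibitem{Bers} L. Bers, \emph{Mathematical Aspects of Subsonic and Transonic Gas Dynamics}, Wiley, 1958.
\bibitem{CHWX} G.-Q. Chen, F.-M. Huang, T.-Y. Wang, W. Xiang, Steady Euler flows with large vorticity and characteristic discontinuities in arbitrary infinitely long nozzles, \emph{Adv. Math.} 346 (2019), 946--1008.
\bibitem{DWX} X. Deng, T.-Y. Wang, W. Xiang, Three-dimensional full Euler flows with nontrivial swirl in axisymmetric nozzles, \emph{SIAM J. Math. Anal.} 50 (2018).
\bibitem{DD} L. Du, B. Duan, Subsonic Euler flows with large vorticity through an infinitely long axisymmetric nozzle, \emph{J. Math. Fluid Mech.} 18 (2016).
\bibitem{DW} B. Duan, S. Weng, Global smooth axisymmetric subsonic flows with nonzero swirl in an infinitely long axisymmetric nozzle, \emph{Z. Angew. Math. Phys.} 69 (2018).
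\bibitem{FGXZ} B. Fang, X. Gao, W. Xiang, Q. Zhao, Transonic shock solutions for steady 3-D axisymmetric full Euler flows with large swirl velocity in a finite cylindrical nozzle, arXiv:2407.09917.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{KEE} J. J. Keller, W. Egli, J. Exley, Force- and loss-free transitions between flow states, \emph{Z. Angew. Math. Phys.} 36 (1985), 854--889.
\bibitem{LLSX} C. Li, Y. L\"u, H. Shahgholian, C. Xie, Analysis on the steady Euler flows with stagnation points in an infinitely long nozzle, arXiv:2203.08375.
\bibitem{Lie} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 12 (1988), 1203--1219.
\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.
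\bibitem{RCBW} Z. Rusak, J. J. Choi, N. Bourquard, S. Wang, Vortex breakdown of compressible subsonic swirling flows in a finite-length straight circular pipe, \emph{J. Fluid Mech.} 781 (2015).
\bibitem{RZLW} Z. Rusak, Y. Zhang, H. Lee, S. Wang, Swirling flow states in finite-length diverging or contracting circular pipes, \emph{J. Fluid Mech.} 819 (2017).
\bibitem{WWW} D. Wang, T.-Y. Wang, W. Wang, Global three-dimensional subsonic Euler flows past an axisymmetric obstacle with large vorticity, arXiv:2602.22598.
\bibitem{WR} S. Wang, Z. Rusak, The dynamics of a swirling flow in a pipe and transition to axisymmetric vortex breakdown, \emph{J. Fluid Mech.} 340 (1997), 177--223.
\bibitem{Weng} S. Weng, A deformation-curl-Poisson decomposition to the three dimensional steady Euler--Poisson system with applications, \emph{J. Differential Equations} 267 (2019).
\bibitem{XX} C. Xie, Z. Xin, Existence of global steady subsonic Euler flows through infinitely long nozzles, \emph{SIAM J. Math. Anal.} 42 (2010), 751--784.
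\end{thebibliography}

\end{document}
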